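\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\ad}{ad}
\numberwithin{equation}{section}

\title[The volume problem for the second fundamental form]{The volume problem for the second fundamental form of geodesic spheres}
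\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haesen and Verpoort asked whether a Riemannian manifold must be flat if its small geodesic spheres have Euclidean area when measured with their second fundamental form. We show that the answer is negative in every dimension at least six, even for closed manifolds. We then classify the locally symmetric counterexamples: they are the non-flat, scalar-flat products of a Euclidean space, compact simple Lie groups and noncompact duals of such groups. In dimension six, the lowest possible, every closed counterexample is locally homothetic to $\Sph^3\times\Hyp^3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The size of a small geodesic sphere detects curvature. Let $(M,g)$ be a connected Riemannian manifold of dimension $n\geq 2$ with scalar curvature $\tau$. The geodesic sphere $\Sigma(x,r)$ with center $x$ and radius $r$ satisfies
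\[
\mathrm{area}\,\Sigma(x,r)=\omega\, r^{n-1}\Big(1-\frac{\tau(x)}{6n}r^2+O(r^4)\Big),
\]
where $\omega$ is the area of the unit sphere of $\R^n$. The volume conjecture of Gray and Vanhecke \cite{GV} states that $M$ is flat if all its small geodesic spheres have exactly the Euclidean area.

A small geodesic sphere carries a second natural Riemannian metric, because its second fundamental form is positive definite. Haesen and Verpoort \cite[Section 9]{HV} studied the area of this metric, the \emph{II-area}, and posed the following question:

\begin{quote}
If all small geodesic spheres of $M$ have the same II-area as Euclidean spheres of the same radius, is $M$ flat?
\end{quote}

The aim of this paper is to answer this question and to describe the exceptions.

Both areas belong to one family. Let $U$ be the shape operator of $\Sigma(x,r)$, with the sign that makes it positive, and let $d\sigma$ be the usual area element. For $0\leq\beta\leq1$ put
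\begin{equation}\label{eq:A}
A_\beta(x,r):=\int_{\Sigma(x,r)}(\det U)^\beta\,d\sigma .
\end{equation}
Thus $A_0$ is the area, $A_{1/2}$ is the II-area, and $A_1$ is the total Gauss--Kronecker curvature. We consider the condition
\begin{itemize}
\item[$(\mathrm E_\beta)$] $A_\beta(x,r)=\omega\,r^{(n-1)(1-\beta)}$ for every $x\in M$ and all sufficiently small $r>0$,
\end{itemize}
which holds on flat manifolds.

We say that $M$ is of \emph{group type} if it is locally a Riemannian product whose factors are Euclidean spaces, compact simple Lie groups $G$ with bi-invariant metrics, or their noncompact duals $G_\C/G$. The scale of each factor is arbitrary. On such a manifold the II-areas depend only on the dimension and the scalar curvature. We write $(a)_j=a(a+1)\cdots(a+j-1)$.

\begin{theorem}\label{th:main}
If $M$ is of group type, then for all $x\in M$ and all small $r>0$
\begin{equation}\label{eq:main}
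A_{1/2}(x,r)=\omega\, r^{\frac{n-1}{2}}\sum_{j=0}^\infty\frac{1}{j!\,(n/2)_j}\Big(-\frac{\tau r^2}{6}\Big)^j .
\end{equation}
In particular, $(\mathrm E_{1/2})$ holds if $\tau=0$. For every $n\geq6$ there is a closed non-flat $n$-manifold satisfying $(\mathrm E_{1/2})$.
\end{theorem}

Our second result shows that no other symmetric space has this property. It also shows that the exponent $1/2$ is the only exceptional one among symmetric spaces.

\begin{theorem}\label{th:symm}
Let $M$ be a non-flat locally symmetric space and let $0\leq\beta\leq1$. Then $(\mathrm E_\beta)$ holds if and only if $\beta=1/2$, $M$ is of group type, and $\tau=0$.
\end{theorem}

In low dimensions no symmetry has to be assumed.

\begin{theorem}\label{th:low}
Assume that $M$ satisfies $(\mathrm E_{1/2})$.
\begin{itemize}
\item[(i)] If $n\leq5$, then $M$ is flat.
\item[(ii)] If $n=6$ and $|\Ric|$ attains its maximum on $M$, then $M$ is flat or locally homothetic to the product $\Sph^3\times\Hyp^3$ of the space forms of curvature $1$ and $-1$.
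\end{itemize}
\end{theorem}

Part (i) goes back to \cite{HV}. We include it because its proof is the first step in the proof of (ii). Together with Theorem \ref{th:main}, it shows that the question has a positive answer exactly in dimensions $n\leq5$. Part (ii) applies to all closed and all locally homogeneous six-manifolds.

\begin{remark}
The volume conjecture itself, which is the case $\beta=0$ without any symmetry assumption, is not settled here. We also do not know whether the hypothesis on $|\Ric|$ can be removed from Theorem \ref{th:low}, or whether $(\mathrm E_{1/2})$ always implies local symmetry.
\end{remark}

\subsection{The example $\Sph^3\times\Hyp^3$}
The mechanism is visible in the smallest example. Write a tangent vector to $\Sph^3\times\Hyp^3$ as $(v_1,v_2)\in\R^3\times\R^3$. In polar coordinates, the ratio between the II-area element of a geodesic sphere and the Euclidean one is
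\[
\frac{\sin 2|v_1|}{2|v_1|}\cdot\frac{\sinh 2|v_2|}{2|v_2|}.
\]
The two factors are eigenfunctions of the Laplacian of $\R^3$, with eigenvalues $-4$ and $4$. Their product is therefore harmonic on $\R^6$, and its mean over every sphere centered at the origin is $1$.

\subsection{On the relation with earlier work}
For $\beta=0$, Gray and Vanhecke \cite{GV} proved flatness under several additional hypotheses, including low dimension and certain product decompositions. Haesen and Verpoort \cite{HV} obtained analogous partial results for the II-area from the first terms of its expansion. Such expansions cannot by themselves produce a counterexample, which requires an exact identity.

The identity we use comes from a classical fact: on a compact Lie group, the square root of the Jacobian of the exponential map is an eigenfunction of the flat Laplacian. This is closely related to the work of Harish-Chandra and Duflo (see \cite{Duflo} and \cite[Chapter II]{HelGGA}). Our observation is that, on a symmetric space, the II-area element is this square root evaluated at twice the radius. The space $\Sph^3\times\Hyp^3$ is already known to imitate $\R^6$ in another respect: Hughes \cite{Hughes} showed that Brownian exit times from its small balls have the Euclidean distribution. It also marks a borderline case in the study of heat invariants \cite{Tanno}.

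For $\beta=1/2$, the Gaussian integrals used in the proof of Theorem \ref{th:symm} also occur in geometric quantization \cite{LS}. Sz\H{o}ke \cite{Szoke} used the asymptotics of such integrals, taken against spherical functions, to characterize compact Lie groups among compact symmetric spaces. In our problem only one integral is available, and contributions from different factors could cancel. Sections \ref{s:gauss} and \ref{s:chamber} rule out these cancellations.

\subsection{Structure of the paper}
Section \ref{s:setting} expresses $A_\beta$ through Jacobi fields. Section \ref{s:group} contains the eigenfunction identity. In Section \ref{s:gauss} we turn $(\mathrm E_\beta)$ on a symmetric space into a mean value property on a Weyl chamber, which we solve in Section \ref{s:chamber}. Section \ref{s:low} collects the curvature identities needed in low dimensions, and Section \ref{s:proof} proves the three theorems. Two computations are carried out in the appendices.

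\section{General setting}\label{s:setting}

Let $v\in T_xM$ be a unit vector and $\gamma(t)=\exp_x(tv)$. We identify the spaces $\dot\gamma(t)^\perp$ by parallel transport and write $R(t)$ for the Jacobi operator $R(\cdot,\dot\gamma)\dot\gamma$, so that $\tr R(t)=\Ric(\dot\gamma,\dot\gamma)$. Let $J$ be the solution of
\[
J''+R(t)J=0,\qquad J(0)=0,\qquad J'(0)=I.
\]
At $\gamma(r)$ the sphere $\Sigma(x,r)$ has area element $\det J(r)\,dv$ and shape operator $U=J'(r)J(r)^{-1}$.

\begin{definition}
The \emph{$\beta$-density} at $x$ is the function defined near the origin of $T_xM$ by $\Psi_\beta(0)=1$ and
\[
\Psi_\beta(rv):=\det\big(r^{-1}J(r)\big)^{1-\beta}\,\det\big(J'(r)\big)^{\beta}.
\]
\end{definition}

Let $\Av$ denote the mean over the unit sphere of a Euclidean space. By \eqref{eq:A},
\begin{equation}\label{eq:APsi}
A_\beta(x,r)=\omega\, r^{(n-1)(1-\beta)}\Av\Psi_\beta(rv).
\end{equation}
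Hence $(\mathrm E_\beta)$ says that the means of $\Psi_\beta$ over small spheres centered at the origin are equal to $1$. We shall use Pizzetti's formula: if $f$ is real analytic near $y\in\R^m$, then for small $r$
\begin{equation}\label{eq:pizzetti}
\Av f(y+rv)=\sum_{j=0}^\infty\frac{r^{2j}}{4^j\,j!\,(m/2)_j}\,\Delta^jf(y).
\end{equation}

Suppose now that $M$ is locally symmetric, so that $R(t)$ is constant. For any $v\in T_xM$ let $R_v=R(\cdot,v)v$, acting on all of $T_xM$. Solving the Jacobi equation gives
\begin{equation}\label{eq:Psisymm}
\Psi_\beta(v)=\det\psi_\beta(-R_v),\qquad
\psi_\beta(z):=\Big(\frac{\sinh\sqrt z}{\sqrt z}\Big)^{1-\beta}\big(\cosh\sqrt z\big)^{\beta}.
\end{equation}
The two functions in parentheses are entire and have no zeros outside $(-\infty,-\pi^2/4]$. Thus $\psi_\beta$, normalized by $\psi_\beta(0)=1$, is holomorphic on the complement of this ray. It is positive on $[0,\infty)$ and satisfies
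\begin{equation}\label{eq:psibound}
|\psi_\beta(z)|\leq e^{\sqrt{|z|}}.
\end{equation}

By \eqref{eq:Psisymm}, the density of a product of symmetric spaces is the product of the densities. Passing to the dual symmetric space changes $R_v$ into $-R_v$, and so changes $\Psi_\beta(v)$ into $\Psi_\beta(iv)$.

\section{Spaces of group type}\label{s:group}

For $\beta=1/2$ the duplication formula gives
\begin{equation}\label{eq:dupl}
\psi_{1/2}(z)=\Big(\frac{\sinh2\sqrt z}{2\sqrt z}\Big)^{1/2}=1+\frac z3+O(z^2).
\end{equation}
On a Lie group the nonzero eigenvalues of $R_v$ come in pairs, and the square root disappears.

\begin{prop}\label{p:eigen}
If $M$ is of group type, then near the origin of $T_xM$
\begin{equation}\label{eq:eigen}
\Delta\Psi_{1/2}=-\tfrac23\,\tau\,\Psi_{1/2},
\end{equation}
where $\Delta$ is the Euclidean Laplacian of $T_xM$.
\end{prop}

\begin{proof}
By \eqref{eq:Psisymm} and \eqref{eq:dupl} we have $\Psi_{1/2}(v)=1-\frac13\Ric(v,v)+O(|v|^4)$, so \eqref{eq:eigen} holds at the origin. It is therefore enough to show that $\Psi_{1/2}$ is an eigenfunction of $\Delta$. This property is preserved by products and by duality, and it is trivial for Euclidean space. We may thus assume that $M=G$ is a compact simple group.

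Let $\mathfrak t$ be a Cartan subalgebra of $\mathfrak g$. We regard the roots as real linear forms, so that $\ad_H$ has eigenvalues $\pm i\alpha(H)$ for $H\in\mathfrak t$. Since $R_H=-\frac14\ad_H^2$, each positive root contributes the eigenvalue $\alpha(H)^2/4$ twice. Hence
\[
\Psi_{1/2}(H)=\prod_{\alpha>0}\frac{\sin\alpha(H)}{\alpha(H)}.
\]
Put $\varpi=\prod_{\alpha>0}\alpha$ and $\delta=\frac12\sum_{\alpha>0}\alpha$. By the Weyl denominator formula, the restriction of $\varpi\Psi_{1/2}$ to $\mathfrak t$ is a constant multiple of
\[
\sum_{w\in W}\det(w)\,e^{2i(w\delta)(H)},
\]
where $W$ is the Weyl group. It is therefore an eigenfunction of $\Delta_{\mathfrak t}$ with eigenvalue $-4|\delta|^2$.

For an $\mathrm{Ad}$-invariant function $f$, Harish-Chandra's formula for the radial part of the Laplacian reads $(\Delta f)|_{\mathfrak t}=\varpi^{-1}\Delta_{\mathfrak t}(\varpi f|_{\mathfrak t})$ at regular points \cite[Chapter II, \S3]{HelGGA}. Thus $\Delta\Psi_{1/2}=-4|\delta|^2\Psi_{1/2}$ at regular points, and everywhere near the origin by continuity.
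\end{proof}

\section{The Gaussian transform}\label{s:gauss}

Fix $\beta\in[0,1]$. Let $N$ be a symmetric space of noncompact type, possibly a point, and let $Z$ be a standard Gaussian vector in one of its tangent spaces.

\begin{definition}
The \emph{Gaussian transform} of $N$ is
\[
F_N(t):=\E\big[\det\psi_\beta(-tR_Z)\big],\qquad t\in\C\setminus(-\infty,0].
\]
\end{definition}

The definition makes sense because $-R_Z\geq0$. By \eqref{eq:psibound}, the integrand is bounded by $e^{C\sqrt{|t|}\,|Z|}$. Therefore $F_N$ is holomorphic and positive on $(0,\infty)$, and
\begin{equation}\label{eq:Fbound}
|F_N(t)|\leq C'e^{C'|t|},\qquad \lim_{t\to0}F_N(t)=1 .
\end{equation}

\subsection{Separation of the compact and noncompact parts}
Every locally symmetric space is locally a product $\R^{n_0}\times N_1\times N_2^*$, where $N_1$ and $N_2$ are of noncompact type and $N_2^*$ is the compact dual of $N_2$.

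\begin{lemma}\label{l:exp}
If such a space satisfies $(\mathrm E_\beta)$, then $F_{N_i}(t)=e^{c_it}$ for some $c_1,c_2\in\R$.
\end{lemma}

\begin{proof}
Consider $a(t)=\Av\det\psi_\beta(-tR_v)$, computed in the whole space $M$. This function is holomorphic on the union of $\C\setminus\R$ with a small disc about $0$, which is a connected set. It equals $1$ for small $t>0$, hence identically.

Let $t\notin\R$ and let $Z$ be a standard Gaussian vector in $T_xM$. Integration in polar coordinates gives
\[
\E\big[\det\psi_\beta(-tR_Z)\big]=\E\big[a(t|Z|^2)\big]=1 .
\]
The components of $Z$ along the factors are independent, so
\begin{equation}\label{eq:FF}
F_{N_1}(t)\,F_{N_2}(-t)=1,\qquad t\in\C\setminus\R .
\end{equation}

The function $F_{N_2}(-t)$ is holomorphic near the negative real axis and positive on it. Hence \eqref{eq:FF} extends $F_{N_1}$ to a holomorphic function on $\C\setminus\{0\}$ without zeros. The bounds \eqref{eq:Fbound} extend by continuity, so the singularity at $0$ is removable, with value $1$.

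Thus $F_{N_1}$ is an entire function of exponential type without zeros. By Hadamard's factorization theorem it equals $e^{c_1t}$, and $c_1$ is real by positivity on $(0,\infty)$. The claim for $N_2$ follows from \eqref{eq:FF}.
\end{proof}

\subsection{Large time asymptotics}
Assume now that $N$ has dimension $p>0$ and rank $k$, so that $k<p$. We recall some standard facts from \cite{HelDG,HelGGA}.

Let $\fa$ be a maximal flat subspace of the tangent space, $\fa^+$ an open Weyl chamber, and $\Lambda^+$ the set of positive restricted roots, with multiplicities $m_\alpha$. We identify $\fa$ with its dual by the metric. For $H\in\fa$, each $\alpha\in\Lambda^+$ contributes to $-R_H$ the eigenvalue $\alpha(H)^2$ with multiplicity $m_\alpha$. The remaining eigenvalues vanish, and $\sum m_\alpha=p-k$. The integral of an isotropy-invariant function $f$ over the tangent space is a fixed positive multiple of $\int_{\fa^+}f\prod\alpha^{m_\alpha}\,dH$. Finally, the vector
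\[
\eta:=\sum_{\alpha\in\Lambda^+}m_\alpha\,\alpha
\]
belongs to $\fa^+$. Define on $\fa^+$ the positive analytic function
\[
h:=\prod_{\alpha\in\Lambda^+}\alpha^{\beta m_\alpha}.
\]

\begin{lemma}\label{l:asym}
There is a constant $C>0$ such that, as $t\to+\infty$,
\begin{equation}\label{eq:asym}
F_N(t)\sim C\,t^{(p-k)(\beta-\frac12)}\,e^{t|\eta|^2/2}\sum_{j=0}^\infty\frac{\Delta^jh(\eta)}{j!\,(2t)^j},
\end{equation}
in the sense of asymptotic series. Here $\Delta$ is the Laplacian of $\fa$.
\end{lemma}

\begin{proof}
The integration formula gives
\[
F_N(t)=C_1t^{-p/2}\int_{\fa^+}h(H)\,q(H)\,e^{\la\eta,H\ra-|H|^2/2t}\,dH,
\]
where
\[
q=\prod_{\alpha\in\Lambda^+}(1-e^{-2\alpha})^{(1-\beta)m_\alpha}(1+e^{-2\alpha})^{\beta m_\alpha}
\]
is bounded on $\fa^+$. The function $h$ is homogeneous of degree $\beta(p-k)$. Substituting $H=tY$ and completing the square, we obtain
\[
F_N(t)=C\,t^{(p-k)(\beta-\frac12)}e^{t|\eta|^2/2}\;\E\big[\mathbf 1_{\fa^+}(Y)\,h(Y)\,q(tY)\big],
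\]
where $Y=\eta+t^{-1/2}Z$ and $Z$ is now a standard Gaussian vector in $\fa$.

Fix a closed ball centered at $\eta$ and contained in $\fa^+$. Its complement contributes an exponentially small amount to the expectation, because $h$ has polynomial growth. On the ball, $q(tY)-1$ is exponentially small, uniformly in $Y$. Expanding $h$ in a Taylor series at $\eta$ and integrating gives \eqref{eq:asym}.
\end{proof}

\begin{prop}\label{p:mean}
If $F_N(t)=e^{ct}$, then $\beta=1/2$ and $\Delta^jh(\eta)=0$ for all $j\geq1$.
\end{prop}

\begin{proof}
Since $h(\eta)>0$ and $p>k$, the leading term in \eqref{eq:asym} forces $c=|\eta|^2/2$ and $\beta=1/2$. The series in \eqref{eq:asym} is then the asymptotic expansion of a constant.
\end{proof}

\section{A mean value property on the Weyl chamber}\label{s:chamber}

We keep the notation of the previous section and take $\beta=1/2$. Let $\Lambda_0^+$ be the set of indivisible positive roots. For $\alpha\in\Lambda^+_0$ put $\mu_\alpha=m_\alpha+m_{2\alpha}$, with $m_{2\alpha}=0$ if $2\alpha$ is not a root. Up to a positive constant, which we omit,
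\[
h=\prod_{\alpha\in\Lambda_0^+}\alpha^{\mu_\alpha/2}.
\]
The numbers $\mu_\alpha$ are invariant under the Weyl group. By \eqref{eq:pizzetti}, the conclusion of Proposition \ref{p:mean} says that the mean of $h$ over small spheres centered at $\eta$ does not depend on the radius. We first show that this excludes branching of $h$ along the walls.

\begin{lemma}\label{l:even}
If $\Delta^jh(\eta)=0$ for all $j\geq1$, then every $\mu_\alpha$ is even.
\end{lemma}

\begin{proof}
Suppose that some $\mu_\alpha$ is odd. Let $d$ be the minimum of $\alpha(\eta)/|\alpha|$ over the roots $\alpha\in\Lambda_0^+$ with odd $\mu_\alpha$. Let $\mathcal O$ be the set of such roots that attain the minimum.

Every $\alpha\in\mathcal O$ is simple. Otherwise there is a simple root $\nu\neq\alpha$ with $\la\alpha,\nu\ra>0$. The reflection of $\alpha$ in the wall of $\nu$ is then a positive indivisible root with the same length and the same value of $\mu$. It takes a smaller value at $\eta$, which contradicts minimality.

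For $\alpha\in\mathcal O$ let $y_\alpha=\eta-d\,\alpha/|\alpha|$ be the point of the wall $\ker\alpha$ closest to $\eta$. If $\nu\neq\alpha$ is simple, then $\la\alpha,\nu\ra\leq0$, and so $\nu(y_\alpha)\geq\nu(\eta)>0$. Consequently all roots of $\Lambda_0^+\setminus\{\alpha\}$ are positive at $y_\alpha$. In particular, the points $y_\alpha$ are distinct.

The factors of $h$ with even $\mu_\alpha$ are polynomials. Hence $h$ extends analytically to the closed ball of radius $d$ about $\eta$, except at the points $y_\alpha$. Near $y_\alpha$, inside this ball, we have
\[
h=\ell_\alpha^{\mu_\alpha/2}\,g_\alpha,\qquad \ell_\alpha=\alpha/|\alpha|,
\]
with $g_\alpha$ smooth and positive in a neighborhood of $y_\alpha$. The mean
\[
b(s)=\Av h(\eta+su),\qquad u\in\fa,\quad |u|=1,
\]
is analytic for $|s|<d$. It is constant by \eqref{eq:pizzetti}. We show that one of its derivatives is unbounded as $s\uparrow d$.

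Choose small disjoint caps in the unit sphere around the directions $-\alpha/|\alpha|$, for $\alpha\in\mathcal O$. Outside these caps all derivatives $\partial_s^jh(\eta+su)$ stay bounded. In the cap of $\alpha$, let $\theta$ be the angle between $u$ and $-\alpha$. Then $\ell_\alpha=d-s\cos\theta$ is comparable to $(d-s)+\theta^2$, and
\begin{equation}\label{eq:deriv}
\partial_s^jh=\prod_{i=0}^{j-1}\Big(i-\frac{\mu_\alpha}{2}\Big)\,(\cos\theta)^j\,g_\alpha\,\ell_\alpha^{\mu_\alpha/2-j}+O\big(\ell_\alpha^{\mu_\alpha/2-j+1}\big).
\end{equation}
For $a>(k-1)/2$, the integral of $\ell_\alpha^{-a}$ over the cap is comparable to $(d-s)^{(k-1)/2-a}$. This also holds for $k=1$, when the cap is a single point.

Let $\mu=\min_{\alpha\in\mathcal O}\mu_\alpha$, and choose $j$ so large that $\kappa:=j-(\mu+k-1)/2>1$. For the roots with $\mu_\alpha=\mu$, the product in \eqref{eq:deriv} is one and the same nonzero number. Their leading terms therefore all have the same sign, and each contributes to $b^{(j)}(s)$ an amount comparable in size to $(d-s)^{-\kappa}$. The other roots of $\mathcal O$ have $\mu_\alpha\geq\mu+2$, so all remaining contributions are $O((d-s)^{1-\kappa})$. Thus $|b^{(j)}(s)|\to\infty$, a contradiction.
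\end{proof}

\begin{prop}\label{p:complex}
If $\Delta^jh(\eta)=0$ for all $j\geq1$, then every irreducible factor of $N$ is of the form $G_\C/G$.
\end{prop}

\begin{proof}
Direct differentiation gives
\[
\frac{\Delta h}{h}=\sum_{\alpha\in\Lambda_0^+}\frac{\mu_\alpha(\mu_\alpha-2)}{4}\,\frac{|\alpha|^2}{\alpha^2}+\frac14\,Q,\qquad
Q=\sum_{\substack{\alpha,\nu\in\Lambda_0^+\\ \alpha\neq\nu}}\mu_\alpha\mu_\nu\frac{\la\alpha,\nu\ra}{\alpha\,\nu}.
\]
The rational function $Q$ is invariant under the Weyl group. Its product with $\prod_{\alpha\in\Lambda_0^+}\alpha$ is thus a skew polynomial of degree less than $\#\Lambda^+_0$. Every skew polynomial is divisible by $\prod_{\alpha\in\Lambda_0^+}\alpha$, so $Q=0$.

By Lemma \ref{l:even} we have $\mu_\alpha\geq2$ for all $\alpha$. The equation $\Delta h(\eta)=0$ now forces $\mu_\alpha=2$.

We finish with two standard facts about restricted roots (see \cite[Chapter X]{HelDG}, including the table of multiplicities). First, if $2\alpha$ is a root, then $m_\alpha$ is even and $m_{2\alpha}$ is odd. Hence our root system is reduced and all its multiplicities equal $2$. Second, the irreducible symmetric spaces of noncompact type with this property are exactly the spaces $G_\C/G$.
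\end{proof}

\section{Curvature identities in low dimensions}\label{s:low}

In this section $M$ is an arbitrary Riemannian manifold and $\beta=1/2$. We write $R,R',R''$ for the Jacobi operator and its derivatives at $t=0$. Similarly, $\rho,\rho',\dots$ denote the values at $t=0$ of $\rho(t)=\tr R(t)$ and its derivatives. Let $\Psi_j(v)$ be the coefficient of $r^j$ in the Taylor expansion of $\Psi_{1/2}(rv)$. By \eqref{eq:APsi}, condition $(\mathrm E_{1/2})$ implies $\Av\Psi_j=0$ at every point, for all $j\geq1$.

The following lemma is proved in Appendix \ref{s:appA}.

\begin{lemma}\label{l:taylor}
We have $\Psi_2=-\rho/3$ and
\begin{align}
\Psi_4={}&-\frac{3}{40}\rho''-\frac{2}{45}\tr R^2+\frac1{18}\rho^2,\label{eq:Psi4}\\
\Psi_6={}&-\frac{1}{252}\rho^{(4)}-\frac{29}{1344}\tr (R')^2-\frac{29}{1260}\tr RR''+\frac{25}{1152}(\rho')^2+\frac1{40}\rho\rho''\label{eq:Psi6}\\
&-\frac{32}{2835}\tr R^3+\frac{2}{135}\rho\tr R^2-\frac1{162}\rho^3.\notag
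\end{align}
\end{lemma}

The first two coefficients give the conditions found in \cite{HV}.

\begin{lemma}\label{l:weyl}
If $(\mathrm E_{1/2})$ holds, then $\tau=0$. If moreover $n\geq3$, the Weyl tensor $\mathcal W$ satisfies
\begin{equation}\label{eq:weyl}
|\mathcal W|^2=\frac{n-6}{n-2}\,|\Ric|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\Av\Psi_2=-\tau/(3n)$, we have $\tau=0$. The contracted Bianchi identity then gives $\Av\rho''=0$. The other averages in \eqref{eq:Psi4} are the standard ones:
\[
\Av\rho^2=\frac{2|\Ric|^2}{n(n+2)},\qquad \Av\tr R^2=\frac{|\Ric|^2+\frac32|\Rm|^2}{n(n+2)},
\]
where $\Rm$ is the curvature tensor. Hence
\[
0=\Av\Psi_4=\frac{|\Ric|^2-|\Rm|^2}{15\,n(n+2)}.
\]
It remains to use the decomposition $|\Rm|^2=|\mathcal W|^2+\frac4{n-2}|\Ric|^2$, valid when $\tau=0$.
\end{proof}

In dimension six, \eqref{eq:weyl} only says that $\mathcal W=0$, so we need the next coefficient. The following lemma is proved in Appendix \ref{s:appB}.

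\begin{lemma}\label{l:six}
Let $n=6$, $\tau=0$ and $\mathcal W=0$. Put $S=\frac14\Ric$, and let $\Delta=\tr\nabla^2$. Then
\begin{equation}\label{eq:simons}
\Delta S=6S^2-|S|^2g,
\end{equation}
and at every point
\begin{equation}\label{eq:six}
\Av\Psi_6=\frac{3}{4480}\,|\nabla S|^2-\frac{13}{2268}\,\tr S^3 .
\end{equation}
\end{lemma}

\section{Proofs of the main results}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition \ref{p:eigen} we have $\Delta^j\Psi_{1/2}(0)=(-2\tau/3)^j$. Formula \eqref{eq:main} now follows from \eqref{eq:APsi} and \eqref{eq:pizzetti}.

The space forms $\Sph^3=SU(2)$ and $\Hyp^3=SL(2,\C)/SU(2)$ are of group type, with scalar curvatures $6$ and $-6$. Let $Y$ be a closed hyperbolic three-manifold of curvature $-1$, and let $\mathbb T^{n-6}$ be a flat torus. Then $\Sph^3\times Y\times\mathbb T^{n-6}$ is closed, non-flat, scalar-flat and of group type.
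\end{proof}

\begin{proof}[Proof of Theorem \ref{th:symm}]
The conditions are sufficient by Theorem \ref{th:main}. Conversely, assume $(\mathrm E_\beta)$, and write $M$ locally as $\R^{n_0}\times N_1\times N_2^*$. Since $M$ is not flat, at least one of the $N_i$ is not a point.

By Lemma \ref{l:exp}, Proposition \ref{p:mean} applies to each $N_i$ that is not a point. It gives $\beta=1/2$. Proposition \ref{p:complex} then shows that all irreducible factors of $N_1$ and $N_2$ are of the form $G_\C/G$. Thus $M$ is of group type, and \eqref{eq:main} gives $\tau=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:low}]
By Lemma \ref{l:weyl} we have $\tau=0$, which settles the case $n=2$. For $3\leq n\leq5$ the coefficient in \eqref{eq:weyl} is negative. Hence $\mathcal W$ and $\Ric$ vanish, and $M$ is flat.

Let $n=6$. Then $\mathcal W=0$ by \eqref{eq:weyl}, and \eqref{eq:six} gives
\[
\tr S^3=\frac{243}{2080}\,|\nabla S|^2 .
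\]
Combining this with \eqref{eq:simons}, we find
\[
\frac12\Delta|S|^2=|\nabla S|^2+6\tr S^3=\frac{1769}{1040}\,|\nabla S|^2\geq0 .
\]
Since $|S|^2$ attains its maximum, it is constant by the strong maximum principle. Hence $\nabla S=0$, and \eqref{eq:simons} becomes $6S^2=|S|^2g$.

If $S=0$, then $M$ is flat. Otherwise $S$ has constant eigenvalues $\pm\lambda$, with $\lambda>0$. Each has multiplicity three, because $\tr S=0$. The eigendistributions are parallel, so $M$ is locally a product of two three-manifolds. Since $\mathcal W=0$, the sectional curvature of the plane spanned by orthonormal vectors $e,f$ is $S(e,e)+S(f,f)$. The two factors therefore have constant curvatures $2\lambda$ and $-2\lambda$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{l:taylor}}\label{s:appA}

We use Ledger's recursion for the shape operator (see \cite[Chapter 6]{Besse}). Write $tU(t)=I+X(t)$, where $X$ has Taylor series $\sum_{j\geq2}C_jt^j$. The Riccati equation $U'+U^2+R(t)=0$ becomes $tX'=-X-X^2-t^2R(t)$, that is,
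\[
(j+1)\,C_j=-\frac{R^{(j-2)}}{(j-2)!}-\sum_{\substack{a+b=j\\ a,b\geq2}}C_aC_b .
\]
It follows that
\[
C_2=-\frac R3,\qquad C_3=-\frac{R'}4,\qquad C_4=-\frac{R''}{10}-\frac{R^2}{45},\qquad
\tr C_6=-\frac{\rho^{(4)}}{168}-\frac D7,
\]
where
\[
D:=2\tr C_2C_4+\tr C_3^2=\frac{2}{135}\tr R^3+\frac1{15}\tr RR''+\frac1{16}\tr(R')^2 .
\]

By definition, $\Psi_{1/2}=\det(J/t)\,\det(I+X)^{1/2}$. Moreover $t\frac{d}{dt}\log\det(J/t)=\tr X$. Hence
\[
\log\Psi_{1/2}=\sum_{j\geq2}\Big(\frac1j+\frac12\Big)\tr C_j\;t^j-\frac14\tr X^2+\frac16\tr X^3+O(t^8).
\]
Denoting the coefficient of $t^j$ by $L_j$, we get
\begin{align*}
L_2&=-\frac{\rho}{3},\qquad L_3=-\frac{5}{24}\rho',\qquad
L_4=\frac34\tr C_4-\frac14\tr C_2^2=-\frac3{40}\rho''-\frac2{45}\tr R^2,\\
L_6&=\frac23\tr C_6-\frac D4+\frac16\tr C_2^3=-\frac{\rho^{(4)}}{252}-\frac{29}{84}D-\frac{1}{162}\tr R^3 .
\end{align*}
The lemma follows from
\[
\Psi_2=L_2,\qquad \Psi_4=L_4+\tfrac12L_2^2,\qquad \Psi_6=L_6+L_2L_4+\tfrac12L_3^2+\tfrac16L_2^3 .
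\]

\section{Proof of Lemma \ref{l:six}}\label{s:appB}

Under our hypotheses $S$ is the Schouten tensor, it is trace-free, and
\[
R_{ijkl}=S_{ik}g_{jl}+S_{jl}g_{ik}-S_{il}g_{jk}-S_{jk}g_{il}.
\]
By the second Bianchi identity, $S$ is a Codazzi tensor. Hence $T:=\nabla S$ is totally symmetric and trace-free. Commuting derivatives, we obtain
\[
(\diver T)_{ij}=\Delta S_{ij}=\Ric_{ik}S^k_j-R_{ikjl}S^{kl}=4(S^2)_{ij}-\big(|S|^2g-2S^2\big)_{ij},
\]
which is \eqref{eq:simons}. Put $P=\tr S^3$. Since $\diver(S^2)=\frac12d|S|^2$, we have
\begin{equation}\label{eq:divs}
\la S,\diver T\ra=6P,\qquad \diver\diver\diver T=2\Delta|S|^2=4|T|^2+24P .
\end{equation}

Let $v$ be a unit vector and $\Pi$ the orthogonal projection onto $v^\perp$. For a trace-free symmetric operator $A$, put
\[
\mathcal L(A)=\Pi A\Pi+\la Av,v\ra\Pi .
\]
Then $R^{(j)}=\mathcal L(S^{(j)})$, where $S^{(j)}$ is the $j$-th covariant derivative of $S$ along the geodesic. Write $s^{(j)}=\la S^{(j)}v,v\ra$. Expanding $\Pi=I-v\otimes v$, we find $\rho^{(j)}=4s^{(j)}$ and
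\begin{align}
\tr\mathcal L(A)\mathcal L(B)&=\tr AB-2\la Av,Bv\ra+4\la Av,v\ra\la Bv,v\ra,\label{eq:LL}\\
\tr R^3&=P-3\la S^3v,v\ra+3s|S|^2-3s|Sv|^2+4s^3.\label{eq:LLL}
\end{align}

The average of $v^{i_1}\cdots v^{i_{2q}}$ over the unit sphere of $\R^6$ is the sum, over all pairings of the indices, of the corresponding products of Kronecker symbols, divided by $6$, $48$ or $480$ for $q=1,2,3$ respectively. Pairings that take a trace of $S$ or $T$ contribute nothing. Using \eqref{eq:divs}, we get
\begin{align*}
\Av\tr(S')^2&=\tfrac16|T|^2, & \Av|S'v|^2&=\tfrac{2}{48}|T|^2, & \Av(s')^2&=\tfrac6{480}|T|^2,\\
\Av\tr SS''&=P, & \Av\la Sv,S''v\ra&=\tfrac{12}{48}P, & \Av ss''&=\tfrac{36}{480}P,\\
\Av\la S^3v,v\ra&=\tfrac16P, & \Av s|Sv|^2&=\tfrac2{48}P, & \Av s^3&=\tfrac8{480}P,
\end{align*}
together with $\Av s=0$ and $\Av s^{(4)}=\frac6{480}(4|T|^2+24P)$.

By \eqref{eq:LL} and \eqref{eq:LLL}, the eight terms of \eqref{eq:Psi6} have the following averages:
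\begin{align*}
\Av\rho^{(4)}&=\tfrac15|T|^2+\tfrac65P, & \Av\tr(R')^2&=\tfrac2{15}|T|^2,\\
\Av\tr RR''&=\tfrac45P, & \Av(\rho')^2&=\tfrac15|T|^2,\\
\Av\rho\rho''&=\tfrac65P, & \Av\tr R^3&=\tfrac{53}{120}P,\\
\Av\rho\tr R^2&=-\tfrac1{15}P, & \Av\rho^3&=\tfrac{16}{15}P .
\end{align*}
The coefficient of $|T|^2$ in $\Av\Psi_6$ is therefore
\[
\frac{-32-116+175}{40320}=\frac3{4480},
\]
and the coefficient of $P$ is
\[
\frac{-810-3132+5103-848-168-1120}{170100}=-\frac{13}{2268}.
\]
This proves \eqref{eq:six}.

\end{document}
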